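# A short proof of the Hitrik–Sjöstrand theorem on eigenvalues at a branching level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Hitrik and Sjöstrand on non-selfadjoint perturbations, of strength $h^2\ll\epsilon\ll h^{1/2}$, of two-dimensional semiclassical operators with periodic flow. The theorem describes the eigenvalues near a saddle value of the averaged perturbation. We compute normal forms only modulo $O(h^\infty)$, and remove the remainders locally by a contraction in a finite-dimensional space of polynomials.

**Contents**

1. Introduction
2. Two a priori estimates
3. Formal reduction to one-dimensional operators
4. Removal of flat terms
5. Microlocal solutions
6. The quantization condition
7. Location and counting of the eigenvalues

## 1 Introduction

In the series [HS1, HS2, HS3], Hitrik and Sjöstrand determined the individual eigenvalues of small non-selfadjoint perturbations of operators in two dimensions whose classical flow is periodic. The answer depends on the level sets of the flow average of the perturbation. Regular levels and extrema are treated in [HS1]. A level through a saddle point is the subject of [HS3], where the argument is considerably more involved. Our purpose is to give a short proof of the main result, Theorem 1.1, of that work.

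We begin with the assumptions. Let $M$ be $\mathbf R^2$ or a compact real-analytic surface with a positive analytic density. In the first case, $P_\epsilon$ is the $h$-Weyl quantization of a symbol which is holomorphic and $O(m(\operatorname{Re}(x,\xi)))$ in a tubular neighborhood of $\mathbf R^4$, for some order function $m\ge1$. In the second case, it is an $h$-differential operator with coefficients holomorphic and bounded in fixed complex neighborhoods. In both cases the symbol is smooth in $\epsilon$ and has an asymptotic expansion in powers of $h$ in these spaces. Its leading term $p_\epsilon=p+i\epsilon q+O(\epsilon^2)$ is elliptic at infinity. Thus $P_\epsilon-z$ is Fredholm of index $0$ for small $z$.

Let $\langle q\rangle$ be the average of $q$ along the $H_p$-flow, and put $q_0=\operatorname{Re}\langle q\rangle$. We assume the following.

- **(H1)** $P_0$ is formally selfadjoint and its subprincipal symbol vanishes.
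- **(H2)** $p^{-1}(0)$ is connected. For small real $E$, the $H_p$-flow on $p^{-1}(E)$ has a period $T(E)>0$, analytic in $E$.
- **(H3)** $\operatorname{Im}\langle q\rangle$ is an analytic function of $p$ and $q_0$.
- **(H4)** $\Lambda=\{p=0,\ q_0=F_0\}$ is connected, and $T(0)$ is the minimal period at each of its points. On the surface of orbits in $p^{-1}(0)$, the function $q_0$ has exactly one critical point at the level $F_0$, a non-degenerate saddle.

Subtracting a constant multiple of $\epsilon$ from $P_\epsilon$, we may take $\langle q\rangle=0$ on $\Lambda$. Define $g$ by $g(0)=0$ and $(g^{-1})'=T/2\pi$. Put $\tau=g^{-1}\circ p$ and write $\operatorname{Im}\langle q\rangle=r(\tau,q_0)$. For fixed $\tau$, the values of $\langle q\rangle$ lie on the curve $\mathcal R(\tau)$ given by $\operatorname{Im}w=r(\tau,\operatorname{Re}w)$. Let $w_c^0(\tau)$ be the saddle value. With $S_0$ and $k_0$ the action and the Maslov index of the closed orbits in $\Lambda$, put
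$$\tau_k=hk-\frac{S_0}{2\pi}-\frac{k_0h}4,\qquad \alpha=\Big(\epsilon,\frac{h^2}\epsilon\Big),\qquad \delta=\epsilon+\frac{h^2}\epsilon\ge2h .$$

We call a function *classical* if it has an asymptotic expansion in powers of $h$, with coefficients smooth in $\alpha$ near $0$ and holomorphic in the other variables. Averaging will produce a classical symbol $Q(\tau,x,\xi)=\langle q\rangle+O(\delta)$. Its normal form at the saddle (Proposition 3.2) defines a classical change of spectral parameter $w=K(\tau,\mu)$.

For $\alpha=0$, $h=0$, the map $K$ sends real $\mu$ to $\mathcal R(\tau)$ and $0$ to $w_c^0(\tau)$. The level curve has two components for $\mu>0$ and one for $\mu<0$. We suppose that $\operatorname{Re}\partial_\mu K>0$; otherwise the two sides are exchanged below. Put $w_c=K(\tau,0)$, $r_c=\operatorname{Im}w_c-r(\tau,\operatorname{Re}w_c)=O(\delta)$, and
$$\mathcal B(\tau)=\Big\{w;\ |\operatorname{Re}(w-w_c^0)|\le C_0\delta,\ \ |\operatorname{Im}w-r(\tau,\operatorname{Re}w)-r_c|\le\frac{C_0\delta}{|\ln\delta|}\Big\}.$$

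**Theorem 1.1** (Hitrik–Sjöstrand). *Fix $C_0$ large, then $C$ large, and let $h^2/\epsilon$ and $\epsilon^2/h$ be sufficiently small. The eigenvalues of $P_\epsilon$ in $]-\frac1C,\frac1C[\,+\,i\epsilon\,]-\frac1C,\frac1C[$, counted with algebraic multiplicity, are of the form $g(\tau_k)+i\epsilon w_{j,k}$, with $\operatorname{dist}(w_{j,k},\mathcal R(\tau_k))=O(\delta)$. Write $\hat w=w-w_c^0(\tau_k)$. The following holds uniformly in $k$.*

*(i) The number of $w_{j,k}$ in $\mathcal B(\tau_k)$ is $O(\epsilon/h+h/\epsilon)|\ln\delta|$.*

*(ii) The other $w_{j,k}$ satisfy $|\operatorname{Re}\hat w_{j,k}|>C_0\delta$.*

*(iii) They are in bijection with the disjoint union of three sets $E_e\subset\{\operatorname{Re}\hat w<-C_0\delta\}$ and $E_{li},E_{ri}\subset\{\operatorname{Re}\hat w>C_0\delta\}$, where $E_\Theta$ is given by*
$$b_\Theta\in2\pi h\big(\mathbf Z+\tfrac12\big).$$
*The bijection moves $w$ by*
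$$O\Big(e^{-|\operatorname{Re}\hat w|/(Ch)}\frac h{|\ln|\operatorname{Re}\hat w||}+h^\infty\Big).\tag{1.1}$$

*(iv) The $b_\Theta$ are holomorphic for small $\mu$ in any fixed truncated sector $\pm\operatorname{Re}\mu\ge\max(h,|\operatorname{Im}\mu|/C')$, with the minus sign for $\Theta=e$ and the plus sign otherwise. There, for every $N\geq1$,*
$$b_\Theta=\sum_{\nu<N}h^\nu b_\Theta^\nu(\mu,\tau_k,\alpha)+O(h^N|\mu|^{1-N}),$$
*with coefficients smooth in $(\tau,\alpha)$ and $b^\nu_\Theta=O(|\mu|^{1-\nu})$ for $\nu\ge2$. The functions*
$$b^1_\Theta,\qquad b_e^0-2\mu\ln(-\mu),\qquad b^0_{li}-\mu\ln\mu,\qquad b^0_{ri}-\mu\ln\mu$$
*are holomorphic near $\mu=0$. Each $b^0_\Theta$ is the action along a cycle in the complexified cotangent space.*

In (iii), points within the distance (1.1) of the boundary of the region considered may be counted on either side.

*Remark.* The box displayed in the introduction of [HS3] has no term $r_c$. The box used in the proof, in Section 10 there, is centered at $\mu=0$, like ours. The shift is necessary for (ii). Indeed, adding $\epsilon^2$ to $P_\epsilon$ changes none of $g,\tau_k,r,w_c^0$ and translates all the $w_{j,k}$ by $-i\epsilon$. For $\epsilon\ge h$, this is much more than the height of the box. We prove (i) for the whole strip $|\operatorname{Re}\hat w|\le C_0\delta$, so nothing else depends on the shift.

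In [HS3] the $w_{j,k}$ are called the eigenvalues of the microlocal operator $Q(\tau_k)$, and are defined asymptotically by a quantization condition. That condition is our Proposition 6.1.

The difficulty of the theorem is that solutions may grow like $e^{C\delta/h}$, so errors $O(h^\infty)$ cannot simply be discarded. In [HS3], the averaged operator near all of $\Lambda$ and the normal form at the saddle are therefore constructed with exponentially small errors. This takes two iterations in quasi-norms of Boutet de Monvel–Krée type [BK] (Section 3 and Appendix A there). One-dimensional solution operators are then assembled into a global inverse (Section 11). The theorem is extracted from a detailed study of the zeros of a sum of exponentials (Sections 7–10 and Appendix B).

We keep from [HS3] the formal reductions, the use of a Grushin problem, and the comparison (2.1) which explains the range of $\epsilon$. The three steps just described are replaced as follows.

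- A remainder which is $O(h^\infty)$ and holomorphic can be removed near any given point by polynomial symbols (Lemma 4.2). This only multiplies the WKB solutions by $1+O(h^\infty)$, so the corrections at different points need not agree.
- No global inverse or deformed Hilbert space is constructed. We prove uniqueness and use the Fredholm index.
- The theorem follows from a $2\times2$ determinant by Rouché's theorem and Jensen's formula.

No result of [HS3] is used. We do not reprove the finer picture inside the boxes, which is given there in addition to the theorem.

Quantum averaging goes back to Weinstein [We], and the accuracy $e^{-1/(C\epsilon)}$ in classical averaging to Neishtadt [Ne]. The model at the saddle and the form of the quantization condition come from Helffer–Sjöstrand [HeSj] and Colin de Verdière–Parisse [CP]. Lemma 4.2 combines two familiar ideas: truncation at a large order, as in Nekhoroshev theory, and Mather's passage from infinitesimal stability to stability. For analytic normal forms at a critical point, see also Garay [Ga]. In dimension one, regular levels have been treated by Rouby [Ro] and Deleporte–Le Floch [DL], and elliptic critical levels by Réguer [Re]. As in [DL], we let complex Fourier integral operators have exponentially large norms. We know of no other proof of Theorem 1.1 than that of [HS3].

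## 2 Two a priori estimates

Put $\eta=\epsilon+h$ and $\Delta=\delta+h\ln(1/h)$. The assumption on $\epsilon$ says that
$$\Delta/h\ll1/\eta.\tag{2.1}$$
Call a quantity *moderate* if it is $O(e^{C\Delta/h})$, *negligible* if it is $O(e^{-1/(C\eta)})$, and *flat* if it is $O(h^\infty)$. All constants are fixed before the smallness in (2.1). Hence a moderate quantity times a negligible one is negligible.

We write $\equiv$ for equality up to an error that is negligible relative to the norms of the data. Neighborhoods are independent of $h$ and $\epsilon$, and may be shrunk finitely many times. They are chosen before the size of the rectangle in the theorem.

Let $\mathcal Tu(y)=c_h\int e^{-(y-x)^2/2h}u(x)\,dx$, with $\mathcal T1=1$. Identify the real point $(x,\xi)$ with $y=x-i\xi$, and put $\Phi=\xi^2/2$. For holomorphic $v$, let $\|v\|_\Omega$ be its norm in $L^2(\Omega,e^{-2\Phi/h})$, normalized so that $\mathcal T$ is isometric. The weighted kernel of the projection $\Pi=\mathcal T\mathcal T^*$ has Gaussian decay off the diagonal. Powers of $h$ are moderate, so we can pass freely between these norms and weighted sup norms. There is a corresponding transform $\mathcal T_M$ over any bounded part of $T^*M$ [HS1, Appendix].

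A *symbol* is a bounded holomorphic function in a fixed complex neighborhood of the real domain considered. It may depend arbitrarily on $h$. We use the following standard facts, valid on slightly smaller domains and modulo $O(e^{-1/(Ch)})$. For (A)–(C), see [Sj1, Sj2, HS4]. Fact (D) is [HS1, Theorem 2.4].

**(A)** A symbol $a$ acts, by Weyl quantization, as a local operator of norm $O(\sup|a|)$. Composition is given by the Moyal series $a\#b$, stopped at order $1/(Ch)$. Elliptic symbols have inverses. A WKB function $e^{i\phi/h}b$ whose Lagrangian lies in the domain of $a$ is mapped to $e^{i\phi/h}\tilde b$, where $\tilde b=O(\sup|a|\sup|b|)$ has the usual expansion.

**(B)** Let $\psi$ be real, smooth and small in $C^2$, and let an index $\psi$ refer to the weight $\Phi+\psi$. For $\chi\in C_0^\infty$,
$$(\chi\,av|v)_\psi=\int\chi\,a_\psi|v|^2e^{-2(\Phi+\psi)/h}+O(h)\|v\|^2_\psi .$$
Here $a_\psi=a+O(|\nabla\psi|)$ is the restriction of $a$ to the deformed phase space. If $a$ is real, then $\operatorname{Im}a_\psi=-H_a\psi+O(|\nabla\psi|^2)$.

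**(C)** A family of local holomorphic canonical transformations, smooth in $\alpha$ and real for $\alpha=0$, can be quantized by elliptic Fourier integral operators $U$ with $U^{\pm1}=O(e^{C|\alpha|/h})$. Conjugation by $U$ preserves flat symbols and classical symbols, and composes principal symbols with the transformation. The action of $U$ on WKB functions is given by stationary phase, and preserves flat amplitudes and classical amplitudes.

**(D)** A real-analytic canonical diffeomorphism $\kappa$ between bounded domains has a multivalued, microlocally unitary quantization. Conjugation by it composes Weyl symbols with $\kappa$ up to $O(h^2)$. Along a loop $\gamma$, it is multiplied by $e^{i(S(\gamma)/h+k(\gamma)\pi/2)}$, where $S(\gamma)$ is the difference between the actions of $\kappa\circ\gamma$ and $\gamma$, and $k(\gamma)\in\mathbf Z$.

**Lemma 2.1.** *Let $\Omega'\Subset\Omega$, and let $a$ be a symbol with $\pm\operatorname{Im}a\ge d$ on $\Omega$, where $h\ll d\le1$. Then*
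$$\|v\|_{\Omega'}\le Cd^{-1}\|av\|+Ce^{-d/(Ch)}\|v\|_\Omega .$$

*Proof.* Choose $0\le\chi\in C_0^\infty(\Omega)$ and $\psi_0\ge0$, with $\psi_0=0$ on $\Omega'$ and $\psi_0=1$ where $\chi\ne1$. Take $\psi=\theta d\psi_0$, with $\theta>0$ so small that $\pm\operatorname{Im}a_\psi\ge d/2$. By (B),
$$\tfrac d2\|\chi^{1/2}v\|_\psi^2\le C\|av\|\,\|v\|_\psi+Ch\|v\|_\psi^2 .$$
Combine this with $\|v\|^2_\psi\le\|\chi^{1/2}v\|_\psi^2+e^{-2\theta d/h}\|v\|_\Omega^2$. $\square$

The next lemma is all that we need to know away from $\Lambda$.

**Lemma 2.2.** *Let $W$ be a neighborhood of $\Lambda$. If $\delta+|\operatorname{Re}z|+|\operatorname{Im}z|/\epsilon$ is small enough and $(P_\epsilon-z)u=f$, then*
$$\|u\|\le e^{C\Delta/h}\big(\|\mathcal T_Mu\|_W+\|f\|\big).$$

*Proof.* We write $o(1)$ for terms that tend to $0$ with the small quantity in the statement. Let $a=\chi(p)q_0$, where $\chi\ge0$ has small support and $\chi(0)=1$. Then $H_pa=0$, and $p^2+aq_0>0$ outside $\Lambda$. By periodicity there is $G\in C_0^\infty(T^*M)$, $G\le0$, with $H_pG=\operatorname{Re}q-q_0$ on $\operatorname{supp}a$.

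Suppose first that $\epsilon\ge Lh$. Let $N$ be the norm of $\mathcal T_Mu$ over a large bounded set, with the weight $\psi=\epsilon G$. Let $\chi_1$ be a cutoff equal to $1$ near the supports of $G$ and $\chi(p)$. By ellipticity, and since $G\le0$, we have $\|u\|\le C(N+\|f\|)$. Also by ellipticity, the set $\{\chi_1\ne1\}$ contributes $O(\|f\|+h\|u\|)$ to $N$.

The function $(p_\epsilon-z)_\psi$ has real part $p+o(1)$. On $\operatorname{supp}a$, its imaginary part is $\epsilon(q_0+o(1))$. Add the real part of (B) with the cutoff $\chi_1p$ to the imaginary part of (B) with the cutoff $a/\epsilon$:
$$\int\chi_1(p^2+aq_0)|\mathcal T_Mu|^2e^{-2(\Phi+\psi)/h}\le\Big(o(1)+\frac CL\Big)N^2+e^{C\Delta/h}\|f\|N .$$
This proves the estimate, if $L$ is fixed large enough in terms of $W$.

Suppose now that $\epsilon\le Lh$. Then $\tilde a=ae^{-2\epsilon G/h}$ is bounded in $C_0^\infty$. Let $A$ be a selfadjoint quantization of it. The principal symbol of $\frac1{2i}[A,P_0]$ is $\frac h2H_p\tilde a=-\epsilon\tilde aH_pG$, so
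$$\epsilon^{-1}\operatorname{Im}(Af|u)=(\operatorname{Op}(\tilde aq_0)u|u)+O\big(\delta+|\operatorname{Im}z|/\epsilon\big)\|u\|^2 .$$
Here $\tilde aq_0\ge0$, with a positive lower bound on $p^{-1}(0)$ outside any neighborhood of $\Lambda$. Gårding's inequality and ellipticity away from $p^{-1}(0)$ finish the proof. $\square$

## 3 Formal reduction to one-dimensional operators

*Coordinates.* The flow of $H_\tau$ is a free circle action near $\Lambda$. The image of $\Lambda$ in the surface of orbits is a figure eight. Each loop joins an outgoing branch at the saddle to an incoming, hence adjacent, branch. A neighborhood of the figure eight can therefore be embedded in the plane, with the symplectic form given by $a\,d\xi\wedge dx$, $a>0$.

Extend $a$ to a positive smooth function and use $(x,\int_0^\xi a)$ as coordinates; then $a=1$. After approximating these coordinates by analytic ones, $a$ is analytic and close to $1$. Moser's argument [Mo], with a primitive obtained from the Newtonian potential of $a-1$, restores $a=1$ analytically. Let $\mathcal C\subset\mathbf R^2$ be the figure eight in these coordinates.

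The circle bundle is trivial near $\Lambda$. Let $t\in\mathbf R/2\pi\mathbf Z$ be the time from an analytic section. Extend $x,\xi$ from $t=\tau=0$ as constants along the commuting flows of $H_\tau$ and $H_t$. Then $(t,\tau,x,\xi)$ are symplectic coordinates near $\Lambda$.

*Averaging.* By (D) and (H1), $P_\epsilon$ becomes an operator on Floquet periodic functions, with symbol $g(\tau)+i\epsilon q+O(\eta^2)$. Conjugate it by the operator with symbol $e^{iG/h}$, where $G\sim\sum_{l+j\ge1}\epsilon^lh^jG_{lj}$. This is a single-valued operator of the type (C).

The coefficient of $\epsilon^lh^j$ in the new symbol is $g'(\tau)\partial_tG_{lj}$ plus terms involving only the $G_{l'j'}$ with $l'+j'<l+j$. We choose the $G_{lj}$ successively, all in one domain and with $G_{01}=0$, so that each coefficient equals its mean in $t$. After Borel summation the symbol is
$$g(\tau)+i\epsilon\langle q\rangle+\epsilon^2r_1+\epsilon hr_2+h^2r_3+R=g(\tau)+i\epsilon Q(\tau,x,\xi)+R.\tag{3.1}$$
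The $r_j$ are independent of $t$ and smooth in $(\epsilon,h)$, and $R$ is flat. Thus $Q=\langle q\rangle+O(\delta)$ is classical. Let $V$ be $\mathcal T_M$ followed by the two transformations. Both $V$ and its microlocal inverse are moderate.

*Fourier series.* Fix a small $\tau_*>0$, and expand
$$Vu=\sum_m\mathcal T(e^{i\tau_mt/h})\,v_m\qquad\text{for }|\tau|<4\tau_* .$$
The weighted modulus of the $m$-th exponential is $e^{-(\tau-\tau_m)^2/2h}$.

Suppose that $(P_\epsilon-z)u=f$, and that $Vf\equiv0$ for $|\tau|\ge\tau_*/4$. By ellipticity, $Vu\equiv0$ for $|\tau|\ge\tau_*/2$, so $v_m\equiv0$ for $\tau_*\le|\tau_m|\le3\tau_*$. By Cauchy's inequalities, the terms with $|\tau_m|>3\tau_*$ have an exponentially small sum in $|\tau|\le2\tau_*$. Only the terms with $|\tau_m|\le\tau_*$ remain. Insert them in (3.1), use that $R$ is holomorphic in $t$, and apply Lemma 2.2. We obtain:

**Proposition 3.1.** *Under these assumptions, the vector $v=(v_m)_{|\tau_m|\le\tau_*}$ satisfies $\mathcal Pv\equiv(f_m)$, where the $f_m$ are the coefficients of $Vf$ and*
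$$\mathcal P=\operatorname{diag}\big(g(\tau_m)+i\epsilon Q(\tau_m)-z\big)+(R_{mm'}),\qquad R_{mm'}=O(h^\infty e^{-\tau_*|m-m'|}).$$
*For every fixed neighborhood $W$ of $\mathcal C$, and $z$ as in Lemma 2.2,*
$$\|u\|\le e^{C\Delta/h}(\|v\|_W+\|f\|).\tag{3.2}$$

We also need the usual local normal forms. Put $F(\tau,s)=s+ir(\tau,s)$, so that $\langle q\rangle=F(\tau,q_0)$.

**Proposition 3.2.** *Let $\rho\in\mathcal C$. Put $J=x\xi$ if $\rho$ is the saddle, and $J=\xi$ otherwise. There are an operator $U$ as in (C), from a neighborhood of $0$ to one of $\rho$, a classical $K_\rho(\tau,\nu)$ with $\partial_\nu K_\rho\neq0$, and an elliptic classical symbol $E$, such that for small $\tau$ and $\nu$,*
$$U^{-1}\big(Q(\tau)-K_\rho(\tau,\nu)\big)U=E\#(J-\nu)+\text{flat}.$$
*For $\alpha=0$, $h=0$ and real $\tau$, the function $K_\rho$ maps real $\nu$ to $\mathcal R(\tau)$.*

*Proof.* Every holomorphic function in a bidisc about $0$ can be written as
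$$a_0(J)+H_Jb.\tag{3.3}$$
For $J=\xi$, integrate in $x$. For $J=x\xi$, use $H_Jx^j\xi^l=(j-l)x^j\xi^l$.

Let $Q^0$ be the leading term of $Q$. We first make $F(\tau,\cdot)^{-1}\circ Q^0=q_0+O(\alpha)$ a function of $J$. At a regular point this is Darboux's theorem. At the saddle it is Vey's lemma [Ve], whose proof we recall because of the parameters. By the Morse lemma and (3.3), we may suppose that the function is a constant plus $x\xi$, and that the symplectic form is $(a_0(x\xi)+H_Jb)\,d\xi\wedge dx$. The flow of $-bH_J/(a_0+sH_Jb)$, $0\le s\le1$, preserves $x\xi$ and removes $H_Jb$. Multiplying $x$ by a function of $x\xi$ then gives $a_0=1$. These steps are smooth in $\alpha$, holomorphic in $\tau$, and real when the data are real.

Quantize the transformation by (C). Using (3.3) order by order, conjugate further by an elliptic classical symbol, so that the full Weyl symbol is a function of $J$ modulo flat terms. The Moyal product of two functions of $J$ is a function of $J$, with the ordinary product as leading term. We can therefore divide by $J-\nu$ order by order. The remainder is $K_\rho(\tau,\nu)$. $\square$

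At the saddle we write $K(\tau,\mu)$ for $K_\rho(\tau,\nu)$. Replacing $(x,\xi)$ by $(\xi,-x)$ if necessary, we arrange that the two loops join the half-axis $\pm x>0$ to the half-axis $\pm\xi>0$. We label them by the sign $\pm$.

## 4 Removal of flat terms

We work near a point, taken to be the origin, with symbols bounded in a bidisc of radius $2\varrho<1$. Let $n$ be the integer part of $\theta/\eta$, with $\theta>0$ small. In particular, we require that $hn\le\varrho^2/12$, and that $n$ be less than the order at which the Moyal series is stopped. For polynomials, put
$$\Big\|\sum a_{jl}x^j\xi^l\Big\|=\sum|a_{jl}|\,\omega_{j+l},\qquad \omega_l=\varrho^le^{-hl^2/\varrho^2}.$$
For $l\le2n$ we have $(\varrho/2)^l\le\omega_l\le\varrho^l$. This has two consequences.

- The Taylor polynomial of degree $n$ of a symbol $a$ has norm $O(\sup|a|)$, even if each term is multiplied by its degree.
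- A polynomial of degree $\le2n$ and of moderate norm, with no terms of degree $<n$, is negligible in the bidisc of radius $\varrho/4$.

**Lemma 4.1.** *If $a$ and $b$ are monomials of degrees $l,l'\le n$, then*
$$\|a\#b\|\le\|a\|\,\|b\|,\qquad \|a\#b-b\#a\|\le4hll'\varrho^{-2}\|a\|\,\|b\| .$$

*Proof.* Take the coefficients equal to $1$, and put $s=2hll'/\varrho^2$. The term of order $j$ in the Moyal series is homogeneous of degree $l+l'-2j$. The moduli of its coefficients have sum at most $(hll')^j/j!$. Since $e^{8hn/\varrho^2}\le2$,
$$\omega_{l+l'-2j}\le(2/\varrho^2)^j\omega_{l+l'}=(2/\varrho^2)^je^{-s}\omega_l\omega_{l'} .$$
That term therefore has norm at most $e^{-s}(s^j/j!)\,\omega_l\omega_{l'}$. Sum over $j\ge0$ for the product. For the commutator, sum over $j\ge1$ and use $1-e^{-s}\le s$. $\square$

For matrices of polynomials we use the norm $\sum e^{\tau_*|m-m'|}\|a_{mm'}\|$, for which the product estimate remains true. Flatness of a matrix includes this exponential weight. Let $\pi_n$ delete all terms of degree $\ge n$.

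**Lemma 4.2.** *Let $A$ be a symbol or a diagonal matrix of symbols, and let $\mathcal Z$ be a linear space of polynomials. Suppose that, with $A$ replaced by its Taylor polynomial of degree $n$, the equation*
$$\pi_n(A\#X-Y\#A+Z)=R\tag{4.1}$$
*can be solved for every polynomial $R$ of degree $<n$. Suppose that the solution $X,Y,Z$ has degree $\le n$, is linear in $R$, has norm $O(1/h)\|R\|$, and satisfies $Z\in\mathcal Z$.*

*Then for every flat symbol $R$, there are flat polynomials $X,Y$ and $Z\in\mathcal Z$ such that*
$$(1+Y)(A+R)\equiv(A+Z)(1+X)\tag{4.2}$$
*in a fixed neighborhood of the origin. Modulo negligible errors, $1+X$ and $1+Y$ have inverses of the form $1+\text{flat}$. Holomorphic dependence on parameters is preserved.*

*Proof.* Replacing $A$ and $R$ by their Taylor polynomials causes a negligible error. Let $\mathcal E$ be the solution operator of (4.1). The two sides of (4.2) agree in degrees $<n$ if
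$$(X,Y,Z)=\mathcal E\pi_n(R+Y\#R-Z\#X).$$
By Lemma 4.1, the right hand side is a contraction of the ball of radius $h^2$. Its fixed point is $O(1/h)\|R\|$, hence flat. The difference of the two sides of (4.2) is then a polynomial of moderate norm with no terms of degree $<n$, so it is negligible.

A left inverse $1+X'$ of $1+X$ is obtained in the same way from $X'=-\pi_n(X+X'\#X)$. The other inverses are similar. $\square$

We verify (4.1) in three cases.

**(a)** *$A=\operatorname{diag}(A_m)$ is the first term of $\mathcal P$, and $\mathcal Z$ consists of the diagonal matrices.* Let $Z$ be the diagonal of $R$, and take $X=Y$ off-diagonal. For an entry $X$ in position $(m,m')$,
$$A_m\#X-X\#A_{m'}=\big(g(\tau_m)-g(\tau_{m'})\big)X+i\epsilon[Q(\tau_m),X]+i\epsilon X\#\big(Q(\tau_m)-Q(\tau_{m'})\big).$$
The first coefficient has modulus at least $h|m-m'|/C$. By Lemma 4.1, the other terms have norm $O(\epsilon hn+\epsilon h|m-m'|)\|X\|$. Since $\epsilon n\le\theta$ is small, (4.1) is solved by a Neumann series.

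**(b)** *$A=\xi-\nu$ and $\mathcal Z=0$.* Take $X=Y=\frac ih\int_0^xR\,dx$.

**(c)** *$A=x\xi-\mu$ with $|\mu|\le\varrho^2/10$, and $\mathcal Z=\mathbf C$.* Since $[A,x^j\xi^l]=\frac hi(j-l)x^j\xi^l$, the monomials with $j\ne l$ are obtained with $X=Y$. If $R$ is a polynomial in $x\xi$, take $X=0$, and let $Y$ be a polynomial in $x\xi$ of degree $<n-2$. Then
$$Y\#A=x\xi\,Y-\mu Y+\tfrac14h^2\partial_x\partial_\xi Y .$$
The first term has norm at least $\varrho^2\|Y\|/2$. The other two together have norm at most $\varrho^2\|Y\|/4$. Ordinary division by $x\xi$ and a Neumann series give $Y$ and the constant $Z$.

## 5 Microlocal solutions

*Only one Fourier mode matters.* Put
$$w_m=\frac{z-g(\tau_m)}{i\epsilon},\qquad d_m=\operatorname{Im}w_m-r(\tau_m,\operatorname{Re}w_m).$$
Since $\operatorname{Re}w_m=\operatorname{Im}z/\epsilon$ does not depend on $m$,
$$d_{m+1}-d_m\ge h/(C\epsilon).\tag{5.1}$$
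Suppose that $\mathcal Pv\equiv0$ near $\rho\in\mathcal C$. By case (a), $v'=(1+X)v$ solves the uncoupled equations
$$(Q(\tau_m)-w_m+\text{flat})\,v'_m\equiv0.\tag{5.2}$$
If $w_m$ is not small, this equation is elliptic and $v'_m\equiv0$. Otherwise write $w_m=F(\tau_m,\zeta)$, so that $|\operatorname{Im}\zeta|\asymp|d_m|$. Composing (5.2) with the symbol $(q_0-\zeta)/(\langle q\rangle-w_m)$, we get an equation with symbol $q_0-\zeta+O(\delta)$. When $|d_m|\gg\delta$, Lemma 2.1 shows that near $\rho$
$$\|v'_m\|\le Ce^{-|d_m|/(Ch)}\|v\|+\text{negligible}.\tag{5.3}$$

Cover $\mathcal C$ by finitely many such neighborhoods. If all $|d_m|\ge L\Delta$, with $L$ fixed and large, then (3.2) and (5.3) show that $z$ is not an eigenvalue. We may therefore fix $k$ and a small real $\mu_0$, and consider
$$z=g(\tau_k)+i\epsilon w,\qquad w=K(\tau_k,\mu),\qquad|\mu-\mu_0|\le O(\Delta).\tag{5.4}$$
By (2.1), (5.1) and (5.3), we then have $v'_m\equiv0$ for all $m\ne k$.

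Apply Proposition 3.2 to the remaining equation, with $K_\rho(\tau_k,\nu)=w$, so that $\operatorname{Im}\nu=O(\Delta)$. Invert $E$, and apply case (b) or (c), calling the new polynomial $X_1$. With $\mathbf 1_k$ the $k$-th basis vector, we find that the solutions of $\mathcal Pv\equiv0$ near $\rho$ are given by
$$v\equiv(1+X)^{-1}\big(\mathbf 1_k\,U(1+X_1)^{-1}\tilde v\big),\qquad(J-\tilde\nu)\tilde v\equiv0.\tag{5.5}$$
Here $\tilde\nu=\nu$ at a regular point, and $\tilde\nu=\tilde\mu=\mu+O(h^\infty)$ at the saddle.

*The regular model.* The function $\mathcal Te^{i\nu x/h}$ has weighted modulus $e^{-(\xi-\operatorname{Re}\nu)^2/2h+O(\Delta/h)}$. Integrate $(hD_y-\nu)\tilde v\equiv0$ first along the line $\xi=\operatorname{Re}\nu$ and then perpendicularly to it. The losses are moderate, so $\tilde v\equiv c\,\mathcal Te^{i\nu x/h}$ for a constant $c$.

*The model at the saddle.* Now $J=\frac12(xhD_x+hD_xx)$. Let $\mathcal F_h$ be the unitary semiclassical Fourier transform. A tempered solution of $(J-\mu)e=0$ has four coefficients, defined by
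$$e=c_\pm^{\rm out}|x|^{i\mu/h-1/2}\quad(\pm x>0),\qquad \mathcal F_he=c_\pm^{\rm in}|\xi|^{-i\mu/h-1/2}\quad(\pm\xi>0).$$
Let $\mathcal L(\mu)\subset\mathbf C^4$ be the plane of these coefficients. For $\operatorname{Im}\mu\ge0$, a basis of solutions is
$$e_\pm=\mathcal F_h^{-1}\big(1_{\pm\xi>0}|\xi|^{-i\mu/h-1/2}\big)=\frac{h^{-i\mu/h}}{\sqrt{2\pi}}\,\Gamma\Big(\frac12-\frac{i\mu}h\Big)\big(\mp i(x\pm i0)\big)^{i\mu/h-1/2}.$$
Hence $\mathcal L(\mu)$ is given by $c^{\rm out}=\mathcal S(\mu)c^{\rm in}$, where
$$\mathcal S=s\begin{pmatrix}1&-ie^{-\pi\mu/h}\\-ie^{-\pi\mu/h}&1\end{pmatrix},\qquad s=\frac{h^{-i\mu/h}}{\sqrt{2\pi}}\,\Gamma\Big(\frac12-\frac{i\mu}h\Big)e^{\frac{\pi\mu}{2h}+\frac{i\pi}4}.\tag{5.6}$$
This matrix is unitary for real $\mu$. For $\operatorname{Im}\mu\le0$ we exchange $x$ and $\xi$, and get $c^{\rm in}=\mathcal S(\bar\mu)^*c^{\rm out}=\mathcal S(\mu)^{-1}c^{\rm out}$. Put
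$$\ell=\ell(\mu)=\ln\frac1{|\mu|+h}\gg1 .$$
Stirling's formula gives $|\Gamma(\frac12+\zeta)|\le C(1+|\zeta|)^{\operatorname{Re}\zeta}e^{-\pi|\operatorname{Im}\zeta|/2}$ for $\operatorname{Re}\zeta\ge0$. Therefore
$$\|\mathcal S(\mu)^{\pm1}\|\le Ce^{-\ell|\operatorname{Im}\mu|/h}\qquad\text{for }\pm\operatorname{Im}\mu\ge0.\tag{5.7}$$

**Lemma 5.1.** *Let $\mu$ be small, with $\operatorname{Im}\mu=O(\Delta)$, and let $(J-\mu)\tilde v\equiv0$ near $0$. Then $\tilde v\equiv\mathcal Te$ in a smaller fixed disc, where $e$ is an exact solution. If $c\in\mathcal L(\mu)$ is its vector of coefficients, then $|c|$ and the norm of $\mathcal Te$ in that disc are equivalent up to moderate factors. Near a fixed point on one of the four half-axes, $\mathcal Te$ is $\equiv$ the corresponding coefficient times the transform of the corresponding power, cut off near $0$.*

*Proof.* By the symmetry between $x$ and $\xi$, we may assume $\operatorname{Im}\mu\ge0$. For a disc $\Omega$ about $0$, the function $f=\mathcal T^*(1_\Omega(J-\mu)\tilde v)$ is negligible in $L^\infty(\mathbf R)$. So is
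$$f_1(x)=\frac ih\int_0^\infty e^{i\mu t/h-t/2}f(e^{-t}x)\,dt,$$
and $(J-\mu)f_1=f$. Thus $(J-\mu)(\tilde v-\mathcal Tf_1)=O(e^{-1/(Ch)})$ near $0$.

On the transform side, $J$ is a second order differential operator with constant leading coefficient. By Gronwall's inequality, in a sufficiently small fixed disc, $\tilde v-\mathcal Tf_1$ is exponentially close to the exact solution with the same Cauchy data at $0$. The exact solutions form a plane, which must be spanned by $\mathcal Te_\pm$.

On the $\xi$-axis, the last assertion follows from the Gaussian decay of the kernel of $\mathcal T\mathcal F_h^{-1}$. On the $x$-axis, deform the integral $\mathcal Te_\pm$ so that it avoids $0$ along a small fixed half-circle in $\pm\operatorname{Im}x\ge0$. By the bound on $\Gamma$ above, $|e_\pm(x)|\le C|x|^{-\operatorname{Im}\mu/h-1/2}$ is moderate there, and the Gaussian decay applies again.

Finally, the $\mathcal Te_\pm$ are moderate, as is seen on the Fourier side. Conversely, evaluation at four real points of $x\xi=\operatorname{Re}\mu$, one near each half-axis, bounds $|c|$. $\square$

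*Waves.* By (C), the operator $U$ maps $\mathcal Te^{i\nu x/h}$, and the transforms of the powers in Lemma 5.1, to functions $e^{i\phi/h}$ with $\phi$ classical. We call these functions *waves*. They are formal null solutions of $Q(\tau_k)-w$.

For $\alpha=0$, $h=0$ and real $\mu$, the function $\Phi+\operatorname{Im}\phi$ is comparable to the squared distance to the real curve $\langle q\rangle=w$. Let $\mathcal C_0$ be that curve for $\mu=\mu_0$; it is close to $\mathcal C$. In the region (5.4), a wave is therefore moderate, and is negligible away from $\mathcal C_0$. On $\mathcal C_0$ its weighted modulus has a moderate inverse.

By (A) and (C), the flat corrections in (5.5) turn a wave into
$$\mathbf e=e^{i\phi/h}(\mathbf 1_k+\mathbf r),\qquad \mathbf r_m=O(h^\infty e^{-\tau_*|m-k|}).\tag{5.8}$$
We have proved:

**Proposition 5.2.** *Let $\Omega$ be a small disc centered at $\rho\in\mathcal C$. There is a smaller concentric disc $\Omega'$ with the following properties.*

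*(a) If $\rho$ is regular, there is a function (5.8) with $\mathcal P\mathbf e\equiv0$ in $\Omega$. Every solution of $\mathcal Pv\equiv0$ in $\Omega$ is $\equiv$ a multiple of $\mathbf e$ in $\Omega'$.*

*(b) If $\rho$ is the saddle, fix a point of $\Omega'$ on each branch. Near these four points there are functions (5.8) such that every solution in $\Omega$ is $\equiv$ a multiple of them, with coefficients $c\in\mathcal L(\tilde\mu)$. Moreover, $\|v\|_{\Omega'}\le e^{C\Delta/h}|c|$ up to a negligible error.*

*The functions $\mathbf e$ and $\tilde\mu$ are holomorphic in $\mu$.*

## 6 The quantization condition

The eikonal and transport equations determine $\phi'$ modulo flat terms. Up to a factor $1+O(h^\infty)$, two waves at the same point therefore differ by a constant $e^{iS/h}$. Here $S$ is classical, and real when $\alpha=0$, $h=0$ and $\mu$ is real.

Continue the outgoing wave along the loop $\pm$, taking the Floquet factor into account. It returns as $\beta_\pm$ times the incoming wave, where we write
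$$\beta_\pm=-e^{-iS_\pm/h-i\pi/4},\qquad S_\pm(\tau,\mu)\text{ classical},\qquad\operatorname{Im}S_\pm=O(\delta+|\operatorname{Im}\mu|).\tag{6.1}$$

*Two sources.* On each loop choose a point $\rho_\pm$, with a disc $\Omega_\pm$ and a solution $\mathbf e_\pm$ as in Proposition 5.2, away from the disc at the saddle. Complete the three inner discs to a finite cover of $\mathcal C$ by discs $\Omega'$, such that the closures of the new outer discs avoid $\rho_\pm$. Arrange that along each loop the discs form a chain between the points fixed in Proposition 5.2(b).

Let $H_\pm$ be the half of $\Omega_\pm$ lying after a diameter transversal to $\mathcal C$, and put $\mathbf y_\pm=\Pi(1_{H_\pm}\mathbf e_\pm)$. Then $\mathbf y_\pm\equiv0$ before the diameter and $\mathbf y_\pm\equiv\mathbf e_\pm$ after it. Also, $\mathbf y_\pm\equiv0$ away from $\mathcal C_0$. In $\Omega_\pm$, the function $\mathcal P\mathbf y_\pm$ is thus negligible outside a small neighborhood of $\rho_\pm$, which we can take disjoint from all the other discs.

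Cut it off there, sum the Fourier series, and apply the microlocal inverse of $V$. This gives $f_\pm\in L^2(M)$, moderate and holomorphic in $\mu$. By the decay in (5.8), Proposition 3.1 applies to every solution of
$$(P_\epsilon-z)u=R_-\lambda:=\lambda_+f_++\lambda_-f_-.\tag{6.2}$$

Consider such a solution, and measure errors relative to $\|u\|+|\lambda|$. Define $c(u)\in\mathbf C^4$ by evaluating $v_k/\mathbf e_k$ at four points of $\mathcal C_0$, near those of Proposition 5.2(b). It is linear in $u$ and holomorphic in $\mu$, and it belongs to $\mathcal L(\tilde\mu)$ up to a negligible error.

Apply Proposition 5.2(a) along each chain, comparing coefficients at a point of $\mathcal C_0$ in each overlap. In $\Omega_\pm$, apply it to $v-\lambda_\pm\mathbf y_\pm$, so that the coefficient jumps by $\lambda_\pm$. With a suitable normalization of $\mathbf e_\pm$, we get
$$\lambda\equiv c^{\rm in}-\tilde\beta c^{\rm out},\qquad\tilde\beta=\operatorname{diag}(\tilde\beta_\pm),\qquad\tilde\beta_\pm=\beta_\pm(1+O(h^\infty)).\tag{6.3}$$
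The same argument bounds $v$ in all the inner discs by a moderate multiple of $|c(u)|$, up to a negligible error. By (3.2),
$$\|u\|+|\lambda|\le e^{C\Delta/h}|c(u)|.\tag{6.4}$$

*A first consequence.* By (5.7) and (6.1), there is a constant $L_0$ such that
$$\|(\tilde\beta\mathcal S(\tilde\mu))^{\pm1}\|\le\tfrac12\qquad\text{if }\pm\ell\operatorname{Im}\mu\ge L_0\delta.\tag{6.5}$$
For such $\mu$ and for $\lambda=0$, (6.3) shows that $c(u)$ is negligible. Then $u=0$ by (6.4). So all eigenvalues satisfy
$$\ell(\mu)|\operatorname{Im}\mu|\le L_0\delta.\tag{6.6}$$

*The Grushin problem.* From now on let $\ell|\operatorname{Im}\mu|\le L_1\delta$, for some fixed $L_1$. We claim that $\mathcal L(\tilde\mu)$ is the graph of a matrix of norm $\le e^{C\delta/h}$ over two of the four coordinates.

If $|\operatorname{Re}\mu|\ge L_1\delta$, use the coordinates $c^{\rm in}$. The bound on $\mathcal S$ follows from Stirling's formula, since $|\operatorname{Im}\mu|\le|\operatorname{Re}\mu|$.

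If $\operatorname{Re}\mu=O(\delta)$, use $(c_-^{\rm out},c_-^{\rm in})$. Indeed, (5.6) can be written
$$c_+^{\rm in}=ie^{\pi\mu/h}\big(s^{-1}c_-^{\rm out}-c_-^{\rm in}\big),\qquad c_+^{\rm out}=ie^{\pi\mu/h}c_-^{\rm out}-2is\cosh(\pi\mu/h)\,c_-^{\rm in}.\tag{6.7}$$
These coefficients are entire in $\mu$. By the reflection formula and Stirling's formula, they are bounded by $\exp\big((C|\mu|+Ch+\ell|\operatorname{Im}\mu|)/h\big)$. This proves the claim.

Let $R_+u$ be the two chosen coordinates of $c(u)$. By (6.4), the operator
$$(u,\lambda)\mapsto\big((P_\epsilon-z)u-R_-\lambda,\ R_+u\big)$$
is injective. It has index $0$, so it is bijective. Let $E_{-+}$ be the resulting $2\times2$ matrix which sends $R_+u$ to $\lambda$ for solutions of (6.2). It is holomorphic in $\mu$, and the zeros of its determinant are the eigenvalues, with their algebraic multiplicities [SZ].

We read off $E_{-+}$ from (6.3). Put
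$$B_\pm=-\beta_\pm s,\qquad B_e=B_+B_-e^{-2\pi\mu/h},$$
$$D=\det(1-\beta\mathcal S)=(1+B_+)(1+B_-)+B_e.\tag{6.8}$$
Let $\tilde D$ be the same determinant formed with $\tilde\beta$ and $\mathcal S(\tilde\mu)$. Summing up:

**Proposition 6.1.** *Every eigenvalue in the rectangle is of the form (5.4) and satisfies (6.6). In the part of a disc (5.4) where $\ell|\operatorname{Im}\mu|\le L_1\delta$, the eigenvalues are the zeros of $\det E_{-+}$, with multiplicities. For the two choices of $R_+$ we have:*

*(a) $\det E_{-+}\equiv\tilde D$, where $|\operatorname{Re}\mu|\ge L_1\delta$.*

*(b) $\det E_{-+}\equiv ie^{\pi\tilde\mu/h}\tilde D/s(\tilde\mu)$ and $|\det E_{-+}|\le e^{C\delta/h}$, where $\operatorname{Re}\mu=O(\delta)$.*

## 7 Location and counting of the eigenvalues

We now prove Theorem 1.1. If $\operatorname{Im}\mu=O(\delta)$, then up to $O(\delta)$, the number $\operatorname{Re}\hat w$ equals $\operatorname{Re}\mu$ times a positive factor bounded above and below.

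*Proof of (ii).* Suppose that an eigenvalue has $|\operatorname{Re}\hat w|\le C_0\delta$. Then $\mu=O(C_0\delta)$, so $\ell\ge\frac12|\ln\delta|$. By (6.6),
$$|\operatorname{Im}\mu|\le2L_0\delta/|\ln\delta|.\tag{7.1}$$
The function $\operatorname{Im}K-r(\tau,\operatorname{Re}K)$ vanishes for real $\mu$ when $\alpha=0$, $h=0$. Its derivative along the real axis is therefore $O(\delta)$, and
$$\operatorname{Im}w-r(\tau,\operatorname{Re}w)-r_c=O(|\operatorname{Im}\mu|+\delta|\mu|).$$
Since $L_0$ does not depend on $C_0$, we get $w\in\mathcal B(\tau_k)$ for $C_0$ large and $\delta$ small. $\square$

*Proof of (i).* Put $\varrho=4L_0\delta/|\ln\delta|$, and let $\mu_1=\mu_0+i\varrho$, with $\mu_0=O(\delta)$ real. By (6.5), $|\tilde D|\ge1/4$ at $\mu_1$. By (5.7), $s=O(1)$ there. Proposition 6.1(b) gives
$$|\det E_{-+}(\mu_1)|\ge e^{-C\delta/h}.$$
In the disc $|\mu-\mu_1|\le4\varrho$ we have $\ell|\operatorname{Im}\mu|=O(\delta)$, because $y\ln(1/y)$ is increasing for small $y>0$. Hence $|\det E_{-+}|\le e^{C\delta/h}$ there. By Jensen's formula there are $O(\delta/h)$ zeros in $|\mu-\mu_1|\le2\varrho$. By (7.1), $O(|\ln\delta|)$ such discs contain all the eigenvalues with $|\operatorname{Re}\hat w|\le C_0\delta$. Finally, $\delta/h=\epsilon/h+h/\epsilon$. $\square$

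*Proof of (iv).* Write $\Gamma(\frac12+\zeta)=\sqrt{2\pi}\,e^{\zeta\ln\zeta-\zeta+\sigma(\zeta)}$. In closed sectors avoiding the negative axis, $\sigma$ has an asymptotic expansion in $\zeta^{-1},\zeta^{-3},\dots$. By (5.6) and (6.1), we have $B_\pm=e^{-ib_\pm/h}$ for $\operatorname{Re}\mu>0$ and $B_e=e^{-ib_e/h}$ for $\operatorname{Re}\mu<0$, where
$$\begin{aligned}b_\pm&=\mu\ln\mu-\mu+S_\pm+ih\,\sigma(-i\mu/h),\\ b_e&=2\big(\mu\ln(-\mu)-\mu\big)+S_++S_-+2ih\,\sigma(-i\mu/h).\end{aligned}\tag{7.2}$$
We take $b_{ri}=b_+$ and $b_{li}=b_-$. Since $S_\pm$ are classical in a full neighborhood of $\mu=0$, the stated expansions follow.

It remains to identify the leading terms as actions. The leading phases of the waves are primitives of $\xi\,dx$ on the complex level curve of $Q^0$, up to the generating functions of the transformations used. In the model, for real $\mu\neq0$, the outgoing phase is $\mu\ln|x|$. The incoming phase is $x\xi-\mu\ln|\xi|$, which on $x\xi=\mu$ equals
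$$\mu\ln|x|+\mu-\mu\ln|\mu| .$$
So a passage by the saddle contributes $\mu-\mu\ln|\mu|$ to the action. The loop $\pm$ contributes $-S^0_\pm$, minus the leading term of $S_\pm$. The Floquet constant included in $S_\pm^0$ converts the action in our coordinates into the action in $T^*M^{\mathbf C}$.

For $\mu>0$, each component of the level curve consists of one passage and one loop. For $\mu<0$, the single component consists of two passages and both loops. Their actions are thus $-b^0_\pm$ and $-b_e^0$. Reverse the orientations and continue analytically in $\mu$. $\square$

*Proof of (iii).* By (7.2),
$$b_\pm'=-\ell+O(1),\qquad\operatorname{Im}b_\pm=-(\ell+O(1))\operatorname{Im}\mu+O(\delta).$$
The same holds for $b_e$, with $2\ell$ in place of $\ell$. The points of each $E_\Theta$ therefore satisfy (6.6), after increasing $L_0$. They are simple zeros of $1+B_\Theta$, at mutual distances at least $h/\ell$.

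We work where $\ell|\operatorname{Im}\mu|\le2L_0\delta$ and $|\operatorname{Re}\mu|\ge C_1\delta$, with $C_1$ large. Passing from $D$ to $\tilde D$ multiplies each $B_\Theta$ by $1+O(h^\infty)$. Let $\vartheta$ be $e^{-|\operatorname{Re}\mu|/h}$ plus a sufficiently large positive flat function of $h$. For $\operatorname{Re}\mu>0$, Proposition 6.1(a) and (6.8) give
$$\big|\det E_{-+}-(1+B_+)(1+B_-)\big|\le C\vartheta^2(1+|B_+|)(1+|B_-|).\tag{7.3}$$
For $\operatorname{Re}\mu<0$, (6.1) gives $|B_+/B_-|^{\pm1}\le e^{C\delta/h}$, and hence
$$|B_\pm|\le e^{(C\delta-\pi|\operatorname{Re}\mu|)/h}|B_e|^{1/2}.$$
If $C_1$ is large, it follows that
$$\big|\det E_{-+}-(1+B_e)\big|\le C\vartheta(1+|B_e|).\tag{7.4}$$

Surround each point of $E_\Theta$ by a disc of radius $C_2\vartheta h/\ell$. Choose $C_2$ large, and then $C_1$ so large that $C_2\vartheta\ll1$. Outside these discs, the distance from $b_\Theta/h$ to $2\pi(\mathbf Z+\frac12)$ is at least $C_2\vartheta/2$. Consequently
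$$|1+B_\Theta|\ge C^{-1}C_2\vartheta\,(1+|B_\Theta|).$$
By (7.3) and (7.4), there are no eigenvalues outside the union of the discs.

Each connected component of that union contains at most one disc from each family. By Rouché's theorem, it contains exactly as many eigenvalues as discs. This gives a bijection which moves points by $O(\vartheta h/\ell)$. For $C_0\gg C_1$ and $|\operatorname{Re}\hat w|>C_0\delta$, we have $|\operatorname{Re}\mu|\asymp|\operatorname{Re}\hat w|$ and $\ell\asymp|\ln|\operatorname{Re}\hat w||$. The bound is then (1.1), and Theorem 1.1 is proved. $\square$

## References

[BK] L. Boutet de Monvel, P. Krée, *Pseudo-differential operators and Gevrey classes*, Ann. Inst. Fourier 17 (1967).

[CP] Y. Colin de Verdière, B. Parisse, *Équilibre instable en régime semi-classique II. Conditions de Bohr–Sommerfeld*, Ann. Inst. H. Poincaré Phys. Théor. 61 (1994).

[DL] A. Deleporte, Y. Le Floch, *Regular Bohr–Sommerfeld rules for non-self-adjoint Berezin–Toeplitz operators and complex Lagrangian states*, arXiv:2504.00965.

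[Ga] M. Garay, *Perturbative expansions in quantum mechanics*, arXiv:math-ph/0502027.

[HeSj] B. Helffer, J. Sjöstrand, *Semi-classical analysis for Harper's equation III*, Mém. Soc. Math. France 39 (1989).

[HS1] M. Hitrik, J. Sjöstrand, *Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions I*, Ann. Henri Poincaré 5 (2004); arXiv:math/0302297.

[HS2] M. Hitrik, J. Sjöstrand, *Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions II. Vanishing averages*, Comm. Partial Differential Equations 30 (2005); arXiv:math/0312222.

[HS3] M. Hitrik, J. Sjöstrand, *Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions IIIa. One branching point*, Canad. J. Math. 60 (2008). We refer to the version arXiv:math/0506244.

[HS4] M. Hitrik, J. Sjöstrand, *Two minicourses on analytic microlocal analysis*, arXiv:1508.00649.

[Mo] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965).

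[Ne] A. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. 48 (1984).

[Re] N. Réguer, *Eigenvalues of non self-adjoint Toeplitz operators near an elliptic critical value with analytic regularity*, arXiv:2603.15090.

[Ro] O. Rouby, *Bohr–Sommerfeld quantization conditions for non-selfadjoint perturbations of selfadjoint operators in dimension one*, arXiv:1511.06237.

[Sj1] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982).

[Sj2] J. Sjöstrand, *Geometric bounds on the density of resonances for semiclassical problems*, Duke Math. J. 60 (1990).

[SZ] J. Sjöstrand, M. Zworski, *Elementary linear algebra for advanced spectral problems*, Ann. Inst. Fourier 57 (2007).

[Ve] J. Vey, *Sur le lemme de Morse*, Invent. Math. 40 (1977).

[We] A. Weinstein, *Asymptotics of eigenvalue clusters for the Laplacian plus a potential*, Duke Math. J. 44 (1977).
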